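\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\{#1\}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Tr}{Tr}

\title{Edge ideals of \ER\ random graphs:\\ exact projective dimension and supercritical regularity}
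\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projective dimension of the quotient by an edge ideal is at least the largest size of a minimal vertex cover. We prove that, in characteristic zero, equality holds for almost every graph. More generally, for every $p=p(n)$ bounded away from $0$, the depth of the quotient by the edge ideal of $G(n,p)$ is with high probability exactly the independent domination number. We also find the exact degree of the first nonvanishing rational homology group of a random clique complex, which carries Kahle's vanishing theorem from bounded degrees to constant edge density. The main tool is a spectral estimate that improves the bound from Garland's method by an unbounded factor. In the sparse regime $p=\lambda/n$, we prove a law of large numbers for the regularity, with an explicit limit, for all $\lambda\le2$ and all fields. For $1<\lambda\le 2$ this answers the question of Banerjee and Yogeshwaran on regularity in the supercritical regime.
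\end{abstract}

\section{Introduction}

Two elementary inequalities relate the minimal free resolution of an edge ideal to its graph. The projective dimension is at least the big height, that is, the largest size of a minimal vertex cover. The regularity is at least the induced matching number. A good part of the literature on edge ideals looks for classes of graphs on which these bounds are attained. The first is attained by chordal graphs, and more generally by sequentially Cohen--Macaulay graphs \cite{DS,MV}. Such classes are very special, and they say little about a typical graph.

Typical behaviour was first studied through random graphs by Erman and Yang \cite{EY} and by Banerjee and Yogeshwaran \cite{BY}. The latter proved laws of large numbers for the regularity, projective dimension and depth when the average degree $\lambda$ is at most $1$. In that range the graph is essentially a union of small trees. They asked for the limits, or even their existence, when $\lambda>1$. At the other extreme, Dochtermann and Newman \cite{DN} computed these invariants when the complement of the graph has density $n^{-\alpha}$ with $1/\alpha$ not an integer. In that range the Krull dimension stays bounded. A uniformly random graph belongs to neither range.

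Our main result (Theorem \ref{t:pd}) is that in characteristic zero the big height bound is exact for almost all graphs. It holds for every edge probability bounded away from zero, with no excluded critical windows. Our second result (Theorem \ref{t:reg}) determines the limit of the regularity for all $\lambda\le2$, well after the giant component has appeared.

We state the two theorems and compare them with earlier work in Section \ref{s:results}. Section \ref{s:prelim} collects the tools we use, and Section \ref{s:proofs} contains the proofs.

\subsection{Our Results}\label{s:results}

Let $\KK$ be a field and $\KK[x]=\KK[x_1,\dots,x_n]$. The edge ideal of a graph $G$ on $[n]$ is $I(G)=(x_ux_v: uv\in E(G))$. We write $\pd(G)$, $\depth(G)$ and $\reg(G)$ for the invariants of the \emph{quotient} $\KK[x]/I(G)$. The independence complex $\Delta(G)$ has the independent sets of $G$ as its faces. The random graph $G(n,p)$ contains each edge independently with probability $p=p(n)$, and we always put $q=1-p$. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

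\subsubsection{Projective dimension and depth in the dense regime}

The \emph{independent domination number} $i(G)$ is the smallest size of a maximal independent set. Taking complements gives $\bight I(G)=n-i(G)$.

\begin{theorem}\label{t:pd}
Let $\KK$ have characteristic zero, fix $\varepsilon>0$, and let $G=G(n,p)$ with $\varepsilon\le p(n)\le1$. Then the following hold w.h.p.
\begin{enumerate}
\item $\pd(G)=\bight I(G)$. Equivalently, $\depth(G)=i(G)$.
\item $\widetilde H_j(\Delta(G);\KK)$ vanishes for $j<i(G)-1$ and is nonzero for $j=i(G)-1$.
\item $\depth(G)\in\{k_0-1,k_0\}$, where $k_0=k_0(n,p,\varepsilon)$ is defined in \eqref{e:k0}. For fixed $p\in(0,1)$,
\[
\pd(G)=n-\log_{1/q}n+2\log_{1/q}\log n+O(1).
\]
\end{enumerate}
In particular, taking $p=1/2$, the proportion of graphs on $[n]$ with $\pd(G)=\bight I(G)$ tends to $1$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Dochtermann and Newman \cite[Theorem 3]{DN} proved that $\pd(G)=n-d-1$ w.h.p.\ over $\mathbb Q$ when $q=n^{-\alpha}$ and $\frac1{d+1}<\alpha<\frac1d$. For constant $p$, the lower bounds on the depth that come from domination parameters \cite{DS} or from common neighbours \cite{K09} are about half of $i(G)$.
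\item $\Delta(G(n,p))$ is the random clique complex with edge probability $q$. Kahle \cite{K14} found the sharp threshold for the vanishing of its rational cohomology in each \emph{fixed} degree. Part (2) says that, for every $q$ bounded away from $1$, homology first appears exactly in the smallest dimension of a facet. That dimension may be of order $\log n$.
\item Two-point concentration of $i(G)$ for constant $p$ is known; see \cite{BW}. We include a short proof because we need it uniformly in $p$.
\end{enumerate}
\end{remark}

We now outline the proof. A typical independent $k$-set has $N=nq^k$ one-vertex extensions. The relevant Laplacian is a diagonal matrix, with entries typically of order $N$, plus an operator $M$ that exchanges one vertex for another. Garland's method \cite{Gar}, used in \cite{K14,DN}, treats the $k$ vertices one at a time and gives $\|M\|=O(k\sqrt N)$. For constant $p$, the first maximal independent sets appear when $N$ is of order $k^2$. There this bound is as large as the diagonal, and it no longer gives vanishing.

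We prove that $\|M\|=o(N)$. The reason is that exchanges at different vertices obstruct each other: performing two of them in the opposite order requires one more non-edge. This resembles the weight given to crossings in the $q$-Gaussian calculus \cite{BS}. We exploit it by a trace computation, in the spirit of \cite{FK}, on a large but bounded number of vertices at a time. We then average over these subsystems, as in finite-size criteria for spectral gaps \cite{Kn}. The rare independent sets with few extensions are far from one another and are handled separately.

\subsubsection{Regularity in the supercritical regime}

Let $\nu(G)$ denote the induced matching number.

\begin{theorem}\label{t:reg}
Let $\KK$ be any field and $0<\lambda\le2$. Let $y>0$ solve $y\exp(ye^y)=\lambda$, and put $z=y(e^y-1)$. Then
\[
\lim_{n\to\infty}\frac{\reg(G(n,\lambda/n))}{n}=\frac{2z+z^2-y^2}{2\lambda}\qquad\text{a.s.},
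\]
and $n^{-1}\E\,\nu(G(n,\lambda/n))$ has the same limit.
\end{theorem}

\begin{remark}
For $\lambda\le1$, the limit was obtained in \cite[Theorem 1.4]{BY} as an expectation over finite Galton--Watson trees. Theorem \ref{t:reg} evaluates that expectation. At $\lambda=2$ the limit is about $0.246$, and the giant component contains almost $80\%$ of the vertices.
\end{remark}

For the proof we squeeze the regularity between a packing number and a covering number which agree on forests. We show that the effect of one vertex on either number is decided by a bounded neighbourhood of that vertex. This use of local weak convergence follows Gamarnik, Nowicki and Swirszcz \cite{GNS}, and goes back to the leaf removal of Karp and Sipser \cite{KS}.

\medskip
\noindent\textbf{Questions for further research.} The problem posed in \cite{BY} is not settled here for the regularity when $\lambda>2$, nor for the depth when $\lambda>1$. The recursion behind Theorem \ref{t:reg} becomes unstable when $z+y^2(y+z)=1$, at $\lambda\approx2.01$, so larger $\lambda$ needs a different argument. Our proof of Theorem \ref{t:pd} does not cover positive characteristic or $p\to0$. We also do not know whether $\reg(G)=\nu(G)$ for almost all graphs.

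\section{Preliminaries}\label{s:prelim}

\subsection{Combinatorial and algebraic preliminaries}

For a vertex set $\tau$, let $U_\tau$ be the set of vertices outside $\tau$ with no neighbour in $\tau$, and let $d(\tau)=|U_\tau|$. The link of an independent set $\rho$ in $\Delta(G)$ is $\Delta(G[U_\rho])$. Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH} gives
\begin{equation}\label{e:hochster}
\depth(G)=\min\{|\rho|+j:\ \rho\in\Delta(G),\ j\ge0,\ \widetilde H^{j-1}(\Delta(G[U_\rho]);\KK)\ne0\}.
\end{equation}
The case $j=0$ occurs exactly when $\rho$ is maximal, so $\depth(G)\le i(G)$. The Auslander--Buchsbaum formula gives $\pd(G)=n-\depth(G)$. In characteristic zero we may take $\KK=\R$.

The \emph{edge domination number} $\ed(G)$ is the least size of a set of edges that meets every edge. The edges meeting a given edge form a co-chordal graph. Hence \cite[Lemma 2.2]{Kat} and \cite[Theorem 1]{Woo} give, over every field,
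\begin{equation}\label{e:sandwich}
\nu(G)\le\reg(G)\le\ed(G).
\end{equation}

\subsection{Operators on independent sets}

Let $G$ be a graph on $V$ with adjacency matrix $A$. Let $F_k=F_k(G)\subset\bigwedge^k\R^V$ be spanned by the orthonormal monomials $e_\sigma$ with $\sigma$ independent. We write $\psi(\sigma)=\ip{\psi}{e_\sigma}$. Let $a_v$ be contraction with $e_v$. Its adjoint $a_v^*$ sends $e_\sigma$ to $e_v\wedge e_\sigma$ if $v\in U_\sigma$, and to $0$ otherwise. Put $\partial_S=\sum_{v\in S}a_v$. Then $\partial=\partial_V$ and $\partial^*$ are the reduced boundary and coboundary maps of $\Delta(G)$.

For a $V\times V$ matrix $Y$ with zero diagonal, put
\[
M(Y)=\sum_{u\neq v}Y_{vu}\,a_v^*a_u .
\]
We write $Y[S]$ for the matrix obtained by replacing the entries outside $S\times S$ by zero. The matrix $X$ always has zero diagonal and entries $X_{uv}=A_{uv}-p$ for $u\ne v$.

For $\psi\in F_k$ and an independent $(k-1)$-set $\tau$, define $\psi_\tau\in\R^{U_\tau}$ by $\psi_\tau(v)=\ip{\psi}{e_v\wedge e_\tau}$. Then
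\begin{equation}\label{e:local}
\ip{\phi}{M(Y)\psi}=\sum_\tau\ip{\phi_\tau}{Y[U_\tau]\psi_\tau},\qquad \sum_\tau\|\psi_\tau\|^2=k\|\psi\|^2 .
\end{equation}
Parts (a) and (d) of the next lemma are a form of Garland's method for flag complexes \cite{Gar,ABM}. Part (c) uses additive compound matrices, as in \cite{Lew}.

\begin{lemma}\label{l:op}
Let $Y$ be symmetric with zero diagonal, let $L=\max_\tau\|Y[U_\tau]\|$, and let $\psi\in F_k$ be a unit vector.
\begin{enumerate}
\item[(a)] $\|M(Y)\|\le kL$ on $F_k$.
\item[(b)] If $Y[S]=0$, the sets $\tau$ with $|\tau\setminus S|<h$ contribute at most $2L\sqrt{kh}$ in absolute value to $\ip{\psi}{M(Y)\psi}$.
\item[(c)] $\|M(Y)\|\le\sqrt k\,\|Y\|_{\mathrm F}$ on $F_k$, where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm.
\item[(d)] For every $S\subset V$,
\[
\|\partial_S^*\psi\|^2+q\|\partial_S\psi\|^2=\sum_\sigma\big(|U_\sigma\cap S|+q|\sigma\cap S|\big)\psi(\sigma)^2+\ip{\psi}{M(X[S])\psi}.
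\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{e:local}. In (b), the term of $\tau$ is at most $2L\|\psi_\tau\|\,\|\psi_\tau\1_{V\setminus S}\|$. Over the sets $\tau$ in question, $\sum\|\psi_\tau\1_{V\setminus S}\|^2\le h$, because each $k$-set that occurs has at most $h$ vertices outside $S$. Now apply Cauchy--Schwarz.

For (c), $M(Y)$ is a compression of the derivation induced by $Y$ on $\bigwedge^k\R^V$. The eigenvalues of that derivation are the sums of $k$ eigenvalues of $Y$ with distinct indices.

For (d), note that $a_ua_v^*=-(1-A_{uv})a_v^*a_u$ for $u\ne v$. So the coefficient of $a_v^*a_u$ in $\partial_S\partial_S^*+q\partial_S^*\partial_S$ is $q-1+A_{uv}=X_{uv}$. The terms with $u=v$ give the diagonal part.
\end{proof}

\subsection{Probabilistic preliminaries}

A binomial variable $B$ of mean $\mu$ satisfies
\begin{equation}\label{e:bin}
\pr{B\ge t}\le(e\mu/t)^t\quad(t\ge\mu),\qquad \pr{B\le t}\le e^{-\mu}(e\mu/t)^t\quad(0<t\le\mu).
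\end{equation}

\begin{theorem}[{\cite[Corollary 3.12 and Remark 3.13]{BvH}}]\label{t:bvh}
Let $Y$ be a symmetric $m\times m$ matrix whose entries on and above the diagonal are independent, centred, bounded by $1$, and of variance at most $w$. There is a universal $C$ such that $\pr{\|Y\|\ge C\sqrt{mw}+t}\le me^{-t^2/C}$ for all $t\ge0$.
\end{theorem}

\begin{theorem}[Talagrand \cite{Tal}]\label{t:tal}
Let $\xi$ be a random vector with independent coordinates, each confined to an interval of length $1$. If $\mathcal C$ is convex and $\pr{\xi\in\mathcal C}\ge1/2$, then the Euclidean distance from $\xi$ to $\mathcal C$ exceeds $t$ with probability at most $2e^{-t^2/4}$.
\end{theorem}

We also use the standard fact that, when $mp\to\lambda$, the ball of fixed radius around a vertex of $G(m,p)$ converges in law to the corresponding ball in the Poisson Galton--Watson tree $GW(\lambda)$.

\section{Proofs}\label{s:proofs}

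In Section \ref{s:main} we deduce Theorem \ref{t:pd} from a norm estimate, Proposition \ref{p:norm}. Section \ref{s:norm} reduces that estimate to Lemma \ref{l:model}, which concerns independent sets of bounded size and is proved in Section \ref{s:model}. Section \ref{s:reg} is independent of these three.

\subsection{Proof of Theorem \ref{t:pd}}\label{s:main}

The complete graph satisfies the theorem, so assume $0<q\le1-\varepsilon$. Throughout, $n$ is large. Put
\begin{equation}\label{e:k0}
\eta=\frac{\varepsilon}{10},\quad N_k=nq^k,\quad f_k=\binom nk q^{\binom k2},\quad k_0=\min\{k\ge1:\ N_k\le(1-\eta)\log f_k\}.
\end{equation}
If $N_{k-1}\ge1$, then $k\le1+\varepsilon^{-1}\log n$ and $\log f_k\ge k\log(n/k)-\frac k2\log n\ge\frac k3\log n$. Hence $k_0$ is at most the first $k$ with $N_k<1$, and these two bounds hold for all $1\le k\le k_0$. In particular,
\begin{equation}\label{e:Nk}
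N_k>(1-\eta)\log f_k\ge\tfrac14k\log n\qquad(1\le k<k_0).
\end{equation}
For fixed $p$, these estimates and $\log f_k\le k\log n$ give $k_0=\log_{1/q}n-2\log_{1/q}\log n+O(1)$.

Fix $\delta\in(0,1/4)$ with $4\delta\log(e/(4\delta))\le\eta$. Call an independent $k$-set $\sigma$, with $1\le k<k_0$, \emph{low} if $d(\sigma)<\delta N_k$. We abbreviate $\sigma\cup\{v\}$ to $\sigma+v$ and $\sigma\setminus\{u\}$ to $\sigma-u$.

\begin{lemma}\label{l:low}
The following hold w.h.p.
\begin{enumerate}
\item[(i)] No set of size at most $k_0-2$ is low.
\item[(ii)] If $\sigma$ is an independent $k$-set, $1\le k<k_0$, then at most one low $k$-set is contained in a set of the form $\sigma+v$ with $v\in U_\sigma$.
\item[(iii)] There are more maximal independent sets of size $k_0$ than low sets of size $k_0-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $(1+\varepsilon)(1-\eta)(1-2\eta)>1$, and $c>0$ denotes constants depending on $\varepsilon$. By \eqref{e:bin}, the expected number of low $k$-sets is at most $f_ke^{-(1-2\eta)N_k}$. By \eqref{e:Nk}, $f_k/f_{k+1}=o(1)$ uniformly for $1\le k<k_0$. If $k\le k_0-2$, then $N_k=N_{k+1}/q\ge(1+\varepsilon)(1-\eta)\log f_k$. So the expectation is at most $e^{-cN_k}\le n^{-ck/4}$. Summing over $k$ gives (i).

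If (ii) fails, there are $v',v''\in U_\sigma$, possibly equal, and distinct low $k$-sets $\sigma'\subset\sigma+v'$ and $\sigma''\subset\sigma+v''$. For a fixed choice of these objects, the number of vertices of $U_{\sigma'}\cup U_{\sigma''}$ outside $\sigma\cup\{v',v''\}$ is binomial with mean at least $(n-k-2)(2-q)q^k$. It is independent of the edges inside $\sigma\cup\{v',v''\}$, and it has to be less than $2\delta N_k$. The expected number of such configurations is therefore at most
\[
f_k(k+1)^2(N_k+1)^2e^{-(1-2\eta)(1+\varepsilon)N_k}\le e^{-cN_k}.
\]
This gives (ii).

For (iii), write $k=k_0$ and $N=N_k=O(\log^2n)$. Let $\Xi$ count the maximal independent $k$-sets. Then $\E\Xi=(1+o(1))f_ke^{-N}$. Sort pairs of $k$-sets by the size $t$ of their intersection, and use $\binom{n-k}{k-t}\le\binom nk\binom kt/\binom nt$. This gives
\[
\frac{\E\Xi^2}{(\E\Xi)^2}\le(1+o(1))\sum_{t=0}^k\binom kt^2f_t^{-1}\exp(Nq^{k-t}).
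\]
The term $t=0$ is $1+o(1)$. The sequence $\log f_t$ is concave, so $\log f_t\ge\frac tk\log f_k$. We also have $q^{k-t}\le t/k$ for $1\le t\le k$. Indeed, this is clear for $t=k$, it holds for $t=1<k$ because $q^{k-1}\le\sqrt{N/n}$, and convexity gives the rest. So the term $t\ge1$ is at most $(k^2f_k^{-\eta/k})^t\le(k^2n^{-\eta/3})^t$, and $\Xi/\E\Xi\to1$ in probability. Finally, if $k\ge2$, the expected number of low $(k-1)$-sets is at most $f_{k-1}e^{-N}=o(\E\Xi)$.
\end{proof}

\begin{proposition}\label{p:norm}
For every $\theta>0$, w.h.p.\ $\|M(X)\|\le\theta N_k$ on $F_k(G(n,p))$ for all $1\le k<k_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:pd}]
Assume the conclusions of Lemma \ref{l:low}, and of Proposition \ref{p:norm} with $\theta=\delta/2$. By (i) and (iii), $i(G)\in\{k_0-1,k_0\}$. So it suffices to prove parts (1) and (2).

Let $\rho$ be independent and $|\rho|<k<i(G)$. We work in the graph $G[U_\rho]$, and name each of its independent sets by its union with $\rho$. Through $\psi\mapsto\psi\wedge e_\rho$, the operator $M(X)$ on $F_{k-|\rho|}(G[U_\rho])$ is a compression of $M(X)$ on $F_k(G)$. So its norm is at most $\delta N_k/2$.

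Let $\phi\in F_{k-|\rho|}(G[U_\rho])$ satisfy $\partial^*\phi=0$. Subtract a coboundary from $\phi$ so as to minimize $\sum_{\sigma\text{ not low}}\phi(\sigma)^2$. Let $\psi$ agree with $\phi$ on the sets that are not low and vanish on the low sets. Minimality says that $\partial\psi=0$. Hence Lemma \ref{l:op}(d) gives
\[
\|\partial^*\psi\|^2\ge\tfrac12\delta N_k\|\psi\|^2 .
\]
On the other hand, $\partial^*\psi$ is supported on the $(k+1)$-sets that contain a low $k$-set. By (ii), a $k$-set that is not low lies in at most one of these. Cauchy--Schwarz then gives
\begin{equation}\label{e:leak}
\|\partial^*\psi\|^2\le(k+1)\|\psi\|^2 .
\end{equation}
By \eqref{e:Nk}, the two inequalities force $\psi=0$.

Now let $\sigma\supset\rho$ be a low $k$-set. As $k<i(G)$, there is some $v\in U_\sigma$. By (ii), $\sigma$ is the only low $k$-subset of $\sigma+v$. So the equation $(\partial^*\phi)(\sigma+v)=0$ gives $\phi(\sigma)=0$. Thus every cocycle is a coboundary. By \eqref{e:hochster}, this proves part (1). Taking $\rho=\emptyset$, it proves the vanishing in part (2).

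It remains to prove the nonvanishing. If $i(G)=1$, then $\Delta(G)$ has an isolated vertex and is disconnected. Otherwise let $k=i(G)-1$. A $k$-set with $d(\sigma)=1$ is low. So, by (i) or (iii), there is a maximal independent $(k+1)$-set $\omega$ all of whose $k$-subsets have $d(\sigma)\ge2$. The cochain $e_\omega$ is a cocycle. Suppose that $e_\omega=\partial^*\phi$. Repeat the argument above with $\rho=\emptyset$, without using the equation at $\omega$. This at most doubles the right side of \eqref{e:leak}, and for each low $\sigma$ we can choose $v$ with $\sigma+v\ne\omega$. We conclude that $\phi$ is a coboundary, so $e_\omega=0$, which is absurd.
\end{proof}

\subsection{Proof of Proposition \ref{p:norm}}\label{s:norm}

Let $r$ be a positive integer and $h=\lceil\sqrt r\,\rceil$. Consider a graph on a disjoint union $\Lambda\cup\Pi$, and put $X^\Pi=X-X[\Lambda]$. Define a symmetric operator $W$ on $F_r$ by
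\begin{equation}\label{e:W}
\ip{\phi}{W\psi}=\sum_{\tau:\ |\tau\cap\Pi|\ge h}\ip{\phi_\tau}{X^\Pi[U_\tau]\psi_\tau}.
\end{equation}
Deleting edges inside $\Lambda$, or adding vertices to $\Pi$, cannot decrease $\|W\|$, since the old operator is a compression of the new one.

\begin{lemma}\label{l:model}
Fix $\varepsilon,q_0,C_1,\gamma>0$. The following holds for every sufficiently large fixed $r$. Let $q_0\le q\le1-\varepsilon$, $|\Lambda|\le C_1r^2N$ and $|\Pi|\le C_1q^{-r}N$. Let each pair meeting $\Pi$ be an edge independently with probability $p$, and put no edges inside $\Lambda$. Then $\pr{\|W\|>\gamma r\sqrt N}\to0$ as $N\to\infty$, uniformly in $q$, $\Lambda$ and $\Pi$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Fix $1\le k<k_0$ and write $N=N_k$. By \eqref{e:Nk}, $n^k\le e^{4N}$. It suffices to prove the estimate for this $k$ with failure probability $O(e^{-N})$, uniformly in $k$.

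\smallskip
\noindent\emph{Step 1: Garland's bound.}
The set $U_\tau$ depends only on the pairs meeting $\tau$. Apply \eqref{e:bin}, Theorem \ref{t:bvh} with $w=q$, and a union bound. With probability $1-O(e^{-N})$ we get
\begin{equation}\label{e:E1}
d(\sigma)\le C_0N,\qquad d(\tau)\le C_0N/q,\qquad\|X[U_\tau]\|\le C_0\sqrt N
\end{equation}
for all $k$-sets $\sigma$ and all $(k-1)$-sets $\tau$, where $C_0$ is absolute. By Lemma \ref{l:op}(a), we are done if $N\ge(C_0k/\theta)^2$.

Assume the contrary. Then \eqref{e:Nk} and $k\le1+\varepsilon^{-1}\log n$ show that $k$ is of order $\log n$ and $N$ is of order $k^2$. Since $q^k\ge1/n$, we also have $q\ge q_0$ for some $q_0=q_0(\varepsilon,\theta)>0$. From now on $C$ denotes constants depending only on $\varepsilon$ and $\theta$. We choose $\gamma$ small, then $r$ large, and then let $n\to\infty$.

\smallskip
\noindent\emph{Step 2: averaging over links.}
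For an independent $(k-r)$-set $\rho$, let $M^\rho$ be the operator $M(X)$ on $F_r(G[U_\rho])$. Two $k$-sets that differ by one exchange share $\binom{k-1}{r-1}$ such sets $\rho$. Hence, for $\psi\in F_k$,
\[
\binom{k-1}{r-1}\,|\ip{\psi}{M(X)\psi}|\le\sum_\sigma\psi(\sigma)^2\sum_{R\subset\sigma,\ |R|=r}\|M^{\sigma\setminus R}\|.
\]
By \eqref{e:E1}, we always have $\|M^\rho\|\le C_0r\sqrt N$. We will prove that, with probability $1-O(e^{-N})$, every independent $k$-set $\sigma$ satisfies
\begin{equation}\label{e:most}
\|M^{\sigma\setminus R}\|\le2\gamma r\sqrt N\quad\text{for all but a fraction $\gamma$ of the $r$-sets $R\subset\sigma$.}
\end{equation}
This gives $\|M(X)\|\le(2+C_0)\gamma k\sqrt N$, which is at most $\theta N$ when $\gamma$ is small.

\smallskip
\noindent\emph{Step 3: splitting a link.}
Fix $\sigma$ and condition on its being independent. The \emph{trace} of a vertex $w\notin\sigma$ is its set of neighbours in $\sigma$. Given $R$, consider the vertices outside $\sigma$ whose trace is contained in $R$. Let $\Lambda'$ consist of those whose trace has size at most $2$, and let $\Pi$ consist of the others. With $\Lambda=\Lambda'\cup R$, we have $U_{\sigma\setminus R}=\Lambda\cup\Pi$. We claim that each of the following fails with probability $O(e^{-10N})$.
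\begin{enumerate}
\item[(A)] $|\Lambda|\le Cr^2N$ and $|\Pi|\le Cq^{-r}N$.
\item[(B)] $|U_H\cap\Lambda'|\le r^{-1/4}N$ for every $h$-set $H$ disjoint from $\sigma$.
\item[(C)] $X[\Lambda']=Y+Z$, where $Y$ and $Z$ are symmetric with zero diagonal, $\|Y\|_{\mathrm F}\le C\sqrt N$, and
\begin{equation}\label{e:Z}
\|Z[S]\|^2\le C(|S|+r^{-1/4}N)\log r\qquad\text{for all }S\subset\Lambda'.
\end{equation}
\end{enumerate}
Statement (A) follows from \eqref{e:bin}. In (B), the count for a given $H$ is binomial with mean at most $Cr^2q^hN$. So the failure probability is at most $n^h(Cr^{9/4}q^h)^{r^{-1/4}N}$, which is at most $e^{-10N}$ for large $r$.

For (C), condition on the traces and assume (A). For each integer $s\ge r^{-1/4}N$, the set $\Lambda'$ has at most $r^{3s}$ subsets of size at most $s$. By Theorem \ref{t:bvh} and a union bound, $X[\Lambda']$ itself satisfies \eqref{e:Z} with probability at least $1/2$. The matrices satisfying \eqref{e:Z} form a convex set, so Theorem \ref{t:tal} gives (C).

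There are at most $e^{5N}$ pairs $(\sigma,R)$, so we may assume (A)--(C) for all of them.

\smallskip
\noindent\emph{Step 4: exchanges inside $\Lambda$ are negligible.}
All operators in this step act on $F_r(G[\Lambda\cup\Pi])$. Let $Z'$ be $Z$ plus the adjacency matrix of the edges between $R$ and $\Lambda'$. Then
\[
M(X[\Lambda])=M(Y)+M(X[R])-p\,(\partial_R^*\partial_{\Lambda'}+\partial_{\Lambda'}^*\partial_R)+M(Z').
\]
By Lemma \ref{l:op}(c), the first two terms have norms at most $C\sqrt{rN}$ and $r^2$. We have $\|\partial_R\|\le\sqrt r$, since $\partial_R$ is contraction with a vector of that length. Lemma \ref{l:op}(d) and \eqref{e:E1} give $q\|\partial_{\Lambda'}\|^2\le C_0N+r+C_0r\sqrt N$. So the third term has norm at most $C\sqrt{rN}$.

Each vertex of $\Lambda'$ has at most two neighbours in $R$. Hence $\|Z'[S]\|^2\le C(|S\cap\Lambda'|+r^{-1/4}N)\log r$ for every $S$. Now expand $M(Z')$ by \eqref{e:local}. By (B), the sets $\tau$ with $|\tau\setminus R|\ge h$ contribute at most $Cr^{7/8}\sqrt{N\log r}$ to its norm. For the other sets $\tau$, use $d(\tau)\le CN$, $Z'[R]=0$ and Lemma \ref{l:op}(b). They contribute at most $C\sqrt{rhN\log r}$.

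Finally, Lemma \ref{l:op}(b) with $S=\Lambda$, together with \eqref{e:E1}, shows that $M(X^\Pi)$ differs from the operator \eqref{e:W} by at most $C\sqrt{rhN}$ in norm. Let $W_R$ be the operator \eqref{e:W} for the graph $G[\Lambda\cup\Pi]$ with the edges inside $\Lambda$ deleted. For large $r$ we have proved that
\begin{equation}\label{e:reduce}
\|M^{\sigma\setminus R}\|\le\|W_R\|+\gamma r\sqrt N .
\end{equation}

\smallskip
\noindent\emph{Step 5: many independent links.}
We again condition only on $\sigma$ being independent. Call $R$ \emph{bad} if it satisfies (A) and $\|W_R\|>\gamma r\sqrt N$. Let $\mathcal R$ be a maximal family of $r$-subsets of $\sigma$ whose pairwise intersections have size at most $2$. By maximality, $|\mathcal R|\ge\binom k3/\binom r3^2$.

For each $w\notin\sigma$, reveal its trace if that has size at most $2$. Otherwise reveal only which member of $\mathcal R$, if any, contains the trace; there is at most one. This determines $\Lambda$ and $\Pi$ for each $R\in\mathcal R$. The operator $W_R$ depends only on the pairs in $\Lambda\cup\Pi$ that meet $\Pi$. The set $\Pi$ of one member of $\mathcal R$ is disjoint from the set $\Lambda\cup\Pi$ of every other member. So the operators $W_R$, $R\in\mathcal R$, are conditionally independent.

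Suppose that $R\in\mathcal R$ satisfies (A). The conditional law of its graph is that of Lemma \ref{l:model}, except that each vertex of $\Pi$ is conditioned to have at least three neighbours in $R$. Take the unconditioned model with the same $\Lambda$ and with $\lceil2Cq^{-r}N\rceil$ vertices in place of $\Pi$. As $r$ is large, w.h.p.\ at least half of these have three or more neighbours in $R$. On this event, the first $|\Pi|$ such vertices, together with $\Lambda$, induce a graph with the required law. By Lemma \ref{l:model}, $R$ is therefore bad with conditional probability $o(1)$.

Consequently, more than $\gamma|\mathcal R|$ members of $\mathcal R$ are bad with probability at most $2^{|\mathcal R|}o(1)^{\gamma|\mathcal R|}\le e^{-|\mathcal R|}$. This is at most $e^{-10N}$, because $|\mathcal R|$ is at least of order $k^3$ while $N=O(k^2)$. Take a union bound over all $\sigma$ and all $k!$ images of $\mathcal R$ under permutations of $\sigma$; there are at most $n^k$ cases. Averaging over these images, at most a fraction $\gamma$ of all $r$-subsets of $\sigma$ are bad. Together with \eqref{e:reduce}, this proves \eqref{e:most}.
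\end{proof}

\subsection{Proof of Lemma \ref{l:model}}\label{s:model}

Here $C$ denotes constants depending only on $\varepsilon,q_0,C_1$, and $C(i)$ may also depend on $i$. Neither depends on $r$. We take $r$ so large that $|\Lambda|q^{h-1}\le N/(3r)$, and $N$ is large in terms of $r$.

A \emph{hop} $u\to v$ replaces an $r$-set $\sigma\ni u$ by $\sigma-u+v$, where $v\notin\sigma$, the pair $\{u,v\}$ meets $\Pi$, and $|(\sigma-u)\cap\Pi|\ge h$. Thus $We_\sigma$ is the sum of $X_{uv}a_v^*a_ue_\sigma$ over all hops from $\sigma$. Likewise, $W^i$ is a sum over paths $\sigma_0,\dots,\sigma_i$ with hops $u_t\to v_t$. A path contributes only if all its sets are independent.

Call a path \emph{simple} if $u_1,v_1,\dots,u_i,v_i$ are distinct. Let $T_i$ be the part of $W^i$ that comes from simple paths. It is symmetric, because the reverse of a simple path is simple. We first compare $W^j$ with $T_j$, and then estimate $T_j$.

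\begin{lemma}\label{l:simple}
For fixed $j$, w.h.p.\ $\|W^j-T_j\|\le C(j)r^{j-1}N^{j/2}$.
\end{lemma}

\begin{proof}
The number of vertex sets of size at most $r$ is polynomial in $N$. So, by \eqref{e:bin} and Theorem \ref{t:bvh}, w.h.p.\ every set $\tau$ of size $r-1$ or $r$ with $|\tau\cap\Pi|\ge h-1$ satisfies
\begin{equation}\label{e:F}
|U_\tau\cap\Pi|\le CN,\qquad|U_\tau\cap\Lambda|\le N/r,\qquad\|X^\Pi[U_\tau]\|\le C\sqrt N.
\end{equation}
Assume this. Then $\|W\|\le Cr\sqrt N$. Moreover, if $\psi\in F_r$ is supported on sets with at least $h$ vertices in $\Pi$, then
\begin{equation}\label{e:del}
\|\partial_S^*\psi\|^2\le CN\|\psi\|^2\qquad\text{whenever $S\subset\Pi$ or $S\subset\Lambda$.}
\end{equation}
For $S\subset\Pi$ this follows from Lemma \ref{l:op}(d) and \eqref{e:F}. For $S\subset\Lambda$, Cauchy--Schwarz gives the bound $(r+1)(N/r)\|\psi\|^2$.

Since $T_1=W$, it suffices to prove that $\|WT_i-T_{i+1}\|\le C(i)r^iN^{(i+1)/2}$. This difference is a sum over the paths that cease to be simple at hop $i+1$. There are two kinds. In both cases we colour the vertices red or blue uniformly at random, and write $\E_{\rm col}$ for the average over colourings.

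\smallskip
\noindent\emph{First kind: $u_{i+1}=v_b$ for some $b\le i$.}
Identify $F_r$ with the antisymmetric functions on ordered independent $r$-tuples. Then $W$ is the restriction of $\sum_{c=1}^rW_c$, where $W_c$ performs a hop in coordinate $c$. By \eqref{e:F}, $\|W_c\|\le C\sqrt N$. Let $B_c$ be the part of $W_c$ that replaces a red vertex by a blue one. The paths of the first kind contribute the restriction of
\[
4^i\sum_{c_1,\dots,c_i\text{ distinct}}\ \sum_{b=1}^iW_{c_b}\,\E_{\rm col}[B_{c_i}\cdots B_{c_1}].
\]
Its norm is at most $C(i)r^iN^{(i+1)/2}$.

\smallskip
\noindent\emph{Second kind: $u_{i+1}\notin\{v_1,\dots,v_i\}$ and $v_{i+1}=u_b=:w$ for some $b\le i$.}
Every set of the path lies in $\sigma_0\cup\sigma_{i+1}$, and $w$ belongs to both $\sigma_0$ and $\sigma_{i+1}$. So all sets of the path are independent if and only if they remain independent when $w$ is kept throughout. In that case $X_{wv_b}=X_{u_{i+1}w}=-p$. Put $Q_t=X_{u_tv_t}a_{v_t}^*a_{u_t}$. The path then contributes
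\begin{equation}\label{e:second}
p^2\,a_{u_{i+1}}Q_i\cdots Q_{b+1}\,a_{v_b}^*\,Q_{b-1}\cdots Q_1e_{\sigma_0},
\end{equation}
which does not depend on $w$.

Fix $b$, and fix which of the vertices $u_t,v_t$ lie in $\Lambda$ and which lie in $\Pi$. There are $C(i)$ such choices. We may also fix $|\sigma_0\cap\Pi|$, since different values give orthogonal domains and orthogonal ranges. These data decide whether the conditions on $\Pi$ in the definition of a hop hold. They also determine the number of choices of $w$, which is at most $r$.

The sum of \eqref{e:second} over its $2i$ distinct indices equals $4^i\,\E_{\rm col}$ of the same sum with the $u$'s red and the $v$'s blue. In the coloured sum, distinctness is automatic, so the sum factors. Of its factors, $i-1$ have the form $M(Y)$ with $Y$ a submatrix of $X^\Pi$. By \eqref{e:local} and \eqref{e:F}, each of these has norm at most $Cr\sqrt N$ on the sets that occur. The other two factors have the form $\partial_S^*$ and $\partial_{S'}$. By \eqref{e:del} and its adjoint, each has norm at most $C\sqrt N$. The total is at most $C(i)\,r\,N(r\sqrt N)^{i-1}$, as required.
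\end{proof}

\begin{lemma}\label{l:trace}
Let $K$ be a positive integer, $j=4(K+1)$ and $\beta=(1-\varepsilon)^{K/4}$. If $r$ is large in terms of $K$, then w.h.p.\ $\|T_j\|\le(C\beta^{1/4}r\sqrt N)^j$, where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Let $m=2\lceil\log^2N\rceil$ and $\ell=jm$. Expand $\Tr T_j^m$ as a sum over closed paths $\sigma_0,\dots,\sigma_\ell=\sigma_0$. Each consists of $m$ consecutive \emph{blocks}, and each block is a simple path of $j$ hops.

Call a pair of vertices \emph{covered} if it meets $\Pi$ and lies in some $\sigma_t$. Covered pairs must be non-edges. So a path with $P$ covered pairs has expected contribution at most $q^P$ in absolute value. Since $X^\Pi$ is centred, the expectation is zero unless each pair $\{u_t,v_t\}$ is covered or is used by another hop. We consider only paths with this property.

Call hop $t$ \emph{new} if $v_t\notin\sigma_0\cup\dots\cup\sigma_{t-1}$, and \emph{final} if $u_t\notin\sigma_t\cup\dots\cup\sigma_\ell$. At a final hop, the pair $\{u_t,v_t\}$ must have been covered or used earlier. In particular, no hop is both new and final. Each visited vertex outside $\sigma_0$ enters by one new hop and leaves by one final hop, and there are no other new or final hops. Let $s_\Pi$ and $s_\Lambda$ be the numbers of these vertices in $\Pi$ and in $\Lambda$, and put $P_0=(r-1)s_\Pi+hs_\Lambda$.

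\smallskip
\noindent\emph{Two lower bounds for $P$.}
A vertex $w\notin\sigma_{t-1}$ is \emph{pending} at hop $t$ if it lies both in an earlier set and in a later set of the path. For $u\in\sigma_{t-1}$, let $L_t(u)$ be the number of pending vertices $w$ such that $\{u,w\}$ has been covered by one of $\sigma_0,\dots,\sigma_{t-1}$. For a block $B$, let $x_B$ be the number of pairs covered for the first time by the hops of $B$ that are not new. Then
\begin{equation}\label{e:two}
P\ge P_0+\sum_Bx_B,\qquad P\ge P_0+\sum_{t\text{ final}}L_t(u_t).
\end{equation}
For the first bound, a new hop covers $r-1$ further pairs if $v_t\in\Pi$, and at least $h$ if $v_t\in\Lambda$. For the second, charge to a final hop $t$ the covered pairs $\{u_t,w\}$ with $w\in\sigma_{t-1}-u_t$ or $w$ pending. Each such $w$ is present at some time after $u_t$ has left for good, so no pair is charged twice.

Let $g_t(u)$ be the number of hops before $t$ that involve $u$. Then $\sum_{t\text{ final}}g_t(u_t)\le2\ell$. Averaging the two bounds in \eqref{e:two} gives
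\begin{equation}\label{e:weight}
q^P\le4^\ell q^{P_0}\prod_Bq^{x_B/2}\prod_{t\text{ final}}q^{L_t(u_t)/2}\,2^{-g_t(u_t)} .
\end{equation}

\smallskip
\noindent\emph{Few vertices have small $L_t$.}
Suppose that hop $t$ is followed, within its block $B$, by more than $K$ hops that are not new. We claim that
\begin{equation}\label{e:few}
|\{u\in\sigma_{t-1}\cap\Pi:\ L_t(u)\le K\}|\le j+x_B .
\end{equation}
Since $B$ is simple, those later hops insert distinct vertices, and all of them are pending at hop $t$. Let $u$ belong to the set in \eqref{e:few}, and suppose that $u$ is not one of the $j$ vertices removed in $B$. For one of the inserted vertices $v$, the pair $\{u,v\}$ has not been covered before hop $t$. It is first covered when $v$ is inserted, so it is counted by $x_B$. Different vertices $u$ give different pairs, which proves \eqref{e:few}.

\smallskip
\noindent\emph{Summing over paths.}
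Fix $\sigma_0$, the numbers $x_B$, and the kind of each hop among the five kinds listed below. We choose the hops in order. Given the kinds, the past determines the pending vertices, and hence $L_t$. We discard any initial segment that violates \eqref{e:few} at a hop where it applies, since such a segment has no completion.

Distribute $q^{P_0}$ over the new hops. For each visited vertex of $\Lambda\setminus\sigma_0$, also attach a factor $r$ to its new hop and a factor $1/r$ to its final hop. At a final hop that removes $u$, there are at most $L_t(u)+g_t(u)$ choices for $v_t$, and $(L+g)2^{-g}q^{L/2}\le Cq^{L/4}$ for all integers $L,g\ge0$. The total weight of the choices at one hop is therefore bounded as follows.
\begin{center}
\begin{tabular}{ll}
new, $v_t\in\Pi$: & $r|\Pi|q^{r-1}\le CrN$;\\
new, $v_t\in\Lambda$: & $r^2|\Lambda|q^h\le rN$;\\
final, $u_t\in\Lambda$: & $C$;\\
final, $u_t\in\Pi$: & $C(j+x_B+\beta r)$ if \eqref{e:few} applies, and $Cr$ otherwise;\\
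neither new nor final: & $r(r+\ell)\le r\sqrt{\beta N}$.
\end{tabular}
\end{center}
The bound \eqref{e:few} applies to all but at most $K+1=j/4$ final hops in each block. Take $r\ge2j/(\varepsilon\beta)$. Then
\[
j+x+\beta r\le2\beta r\Big(1+\frac{x}{2\beta r}\Big),\qquad\Big(1+\frac{x}{2\beta r}\Big)^jq^{x/2}\le q^{x/4}.
\]
So the sum over each $x_B$ costs a factor $C$. Each final hop then costs $C\beta r$, apart from an additional $1/\beta$ for at most $\ell/4$ of them. New and final hops are equal in number, and $(CrN)(C\beta r)=(Cr\sqrt{\beta N})^2$. Including the $5^\ell$ choices of kinds and the factor $4^\ell$ in \eqref{e:weight}, we obtain
\[
\E\Tr T_j^m\le(|\Lambda|+|\Pi|)^r\,(Cr\sqrt{\beta N})^\ell\,\beta^{-\ell/4}.
\]
The first factor is polynomial in $N$, so it is $o(2^\ell)$. As $\|T_j\|^m\le\Tr T_j^m$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:model}]
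Choose $K$ so that $C\beta^{1/4}\le\gamma/2$ in Lemma \ref{l:trace}. This fixes $j$. Since $W$ is symmetric, Lemmas \ref{l:simple} and \ref{l:trace} give, w.h.p.,
\[
\|W\|^j=\|W^j\|\le\big((\gamma/2)^j+C(j)/r\big)(r\sqrt N)^j .
\]
For large $r$, the right side is at most $(\gamma r\sqrt N)^j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}\label{s:reg}

Assign types to the vertices of a finite rooted tree, starting from the leaves. A vertex has type $0$ if some child has type $2$. It has type $1$ if all its children have type $0$, which includes the case of no children. Otherwise it has type $2$.

For a rooted tree $T$, let $\mathcal T_R(T)\subset\{0,1,2\}$ be the set of root types of all finite trees that agree with $T$ up to depth $R$. These sets are nonempty and decrease with $R$.

\begin{lemma}\label{l:incr}
Suppose that the ball $B$ of radius $R+2$ around a vertex $o$ of $G$ induces a tree, and that $\mathcal T_R(B)=\{t\}$. Then $\nu(G)-\nu(G-o)=\ed(G)-\ed(G-o)=\1[t=2]$.
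\end{lemma}

\begin{proof}
We first show by induction that $\nu(T)-\nu(T-o)=\1[o\text{ has type }2]$ for a finite tree $T$ with root $o$. Let $b(v)$ be the number of children of $v$ of type $2$. By the induction hypothesis, the largest induced matching that contains the edge from $o$ to a child $c$ has size $\nu(T-o)+1-b(o)-b(c)$. This exceeds $\nu(T-o)$ for some $c$ exactly when $o$ has type $2$.

Next, $\nu=\ed$ on forests. In a rooted component with an edge, take a deepest leaf $u$ and its parent $v$. Let $w$ be the parent of $v$, or $w=u$ if $v$ is the root. Put $uv$ in the matching and $vw$ in the dominating set, delete $v$ and $w$, and repeat. This produces an induced matching and an edge dominating set of the same size, and \eqref{e:sandwich} gives equality.

Now let $f$ be $\nu$ or $\ed$, and take an optimal solution for $G$. If $f=\nu$, freeze its edges that are not contained in $B$, and obtain $T'$ from $B$ by deleting their endpoints and the neighbours of these endpoints. If $f=\ed$, freeze its edges that are not contained in the ball of radius $R+1$, and obtain $T'$ from $B$ by deleting their endpoints. In the latter case the frozen edges dominate all edges outside $T'$. Also, an unfrozen edge outside $T'$ can be dropped or replaced by an edge of $T'$.

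In both cases, if $m$ edges are frozen, then $f(G)=m+f(T')$. The frozen edges also extend to a solution for $G-o$ of size $m+f(T'-o)$. The component of $o$ in $T'$ agrees with $B$ up to depth $R$, so $f(T')-f(T'-o)=\1[t=2]$. This gives one inequality between $f(G)-f(G-o)$ and $\1[t=2]$. Starting from an optimal solution for $G-o$ gives the other.
\end{proof}

\begin{lemma}\label{l:phi}
Let $0<\lambda\le2$ and $\varphi(s)=\log(\lambda/s)/(1-\exp(-\lambda e^{-s}))$. Then $\varphi'(s)<-1$ on $(0,\lambda]$.
\end{lemma}

\begin{proof}
Put $y=\lambda e^{-s}$, $H=1-e^{-y}$, $\kappa=y/(e^y-1)$ and $\mu=y/H-1$. Differentiating, the claim is equivalent to
\[
\Psi:=sH+\kappa\,s\log(\lambda/s)<1 .
\]
We have $\kappa=-(1-H)\log(1-H)/H\le1-H/2$ and $s\log(\lambda/s)\le2/e$. So for $s\le0.6$ we get $\Psi\le0.6H+(2-H)/e<0.97$.

Let $s\ge0.6$. Then $y<1.1$, $\mu<0.65$ and $\log(\lambda/s)<1.21$. Hence $\lambda\,\partial\Psi/\partial\lambda=s\kappa\,(1+H-\mu\log(\lambda/s))>0$, and we may assume $\lambda=2$.

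As functions of $s$, we have $(\log H)'=-\kappa$ and $(\log\kappa)'=\mu$. Both derivatives decrease, so $\log H$ and $\log\kappa$ lie below their tangents at $s_0=1.1$. At that point $H_0\approx0.48611$, $\kappa_0\approx0.70379$ and $\mu_0\approx0.36954$. Thus
\[
\Psi\le\widetilde\Psi(s):=H_0\,s\,e^{-\kappa_0(s-s_0)}+\kappa_0\,s\log(2/s)\,e^{\mu_0(s-s_0)} .
\]
On $[0.6,2]$ the first term is concave, as $\kappa_0s<2$. The second is concave too, since
\[
-1/s+2\mu_0(\log(2/s)-1)+\mu_0^2\,s\log(2/s)\le-0.5+0.16+0.11<0 .
\]
Finally, $\widetilde\Psi(s_0)<0.9976$ and $|\widetilde\Psi'(s_0)|<0.0023$. Hence $\widetilde\Psi<0.9976+0.9\cdot0.0023<1$ on $[0.6,2]$.
\end{proof}

\begin{lemma}\label{l:unique}
Let $0<\lambda\le2$, and let $y,z$ be as in Theorem \ref{t:reg}. Then $\mathcal T=\bigcap_R\mathcal T_R(GW(\lambda))$ is a.s.\ a singleton, and $\pr{\mathcal T=\{2\}}=z/\lambda$.
\end{lemma}

\begin{proof}
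Define
\begin{align*}
y^+&=\lambda\pr{1\in\mathcal T},&z^+&=\lambda\pr{2\in\mathcal T},&s^+&=\lambda\pr{\mathcal T\ne\{0\}},\\
y^-&=\lambda\pr{\mathcal T=\{1\}},&z^-&=\lambda\pr{\mathcal T=\{2\}},&s^-&=\lambda\pr{0\notin\mathcal T}.
\end{align*}
The subtrees of different children can be completed independently. The numbers of children with each value of $\mathcal T$ are independent Poisson variables. The definition of the types therefore gives
\[
s^\pm=\lambda e^{-z^\mp},\qquad y^\pm=\lambda e^{-s^\mp},\qquad z^\pm=s^\pm(1-e^{-y^\pm}).
\]
For instance, $2\in\mathcal T$ exactly when no child has the set $\{2\}$ and the set of some child contains $1$.

It follows that $s^+=\varphi(s^-)$ and $s^-=\varphi(s^+)$. By Lemma \ref{l:phi}, this forces $s^+=s^-$. Then $y^+=y^-$ and $z^+=z^-$, so $\mathcal T$ is a.s.\ a singleton. Dropping the superscripts, we have $s=y+z$. Hence $s=ye^y$, $z=y(e^y-1)$ and $\lambda=ye^s$.
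\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Let $f$ be $\nu$ or $\ed$, and let $G_m$ be the subgraph of $G(n,\lambda/n)$ induced on $[m]$. The increments $f(G_m)-f(G_{m-1})$ lie in $\{0,1\}$. If $m/n\to t\in(0,1]$, then $G_m$ rooted at the vertex $m$ converges locally to $GW(t\lambda)$. By Lemmas \ref{l:incr} and \ref{l:unique}, the expected increment tends to $z(t\lambda)/(t\lambda)$. Bounded convergence gives
\[
\lim_{n\to\infty}\frac{\E f(G(n,\lambda/n))}{n}=\frac1\lambda\int_0^\lambda z(u)\,\frac{du}{u}.
\]
With $s=y+z=ye^y$, we have $\log\lambda=\log s+z$ and $y\,ds/s=(1+y)\,dy$. Therefore
\[
z\,d\log\lambda=z\,dz+ds-(1+y)\,dy=d\Big(z+\frac{z^2-y^2}2\Big).
\]
Since $y$ and $z$ tend to $0$ with $\lambda$, the limit is $(2z+z^2-y^2)/(2\lambda)$. By \eqref{e:sandwich}, $n^{-1}\E\reg(G(n,\lambda/n))$ has the same limit. Finally, \cite[Theorem 1.4(1)]{BY} states that $n^{-1}(\reg-\E\reg)\to0$ a.s.\ for every $\lambda>0$.
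\end{proof}

\end{document}
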